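# Fractal defects, visible or hidden, bound the correlation length exponent of O(m)-vector models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vásquez and Paredes attributed the anomalous exponents of the XY model in aerogels to a fractal subset of defects that scattering does not detect. Their evidence was numerical, and their link between the fractal dimension $d_f$ and the exponent $\nu$ was heuristic. We prove that this mechanism operates in the nearest-neighbour Ising ($m=1$) and XY ($m=2$) models on $\mathbb Z^d$. The defects come from a gel of branching clusters of dimension $d_f$, with about $\mu$ clusters per scale. We show that
$$\nu\ \ge\ \frac1{d-d_f+\delta(\mu)},$$
where $\delta(\mu)=O(\mu^{-1/2})$ is explicit and vanishes if the number of clusters grows slowly with the scale. For $d=3$ and $d_f=1.7$ the limiting bound is $0.769$, above the pure and the randomly diluted exponents. We then hide the gel so that any $k$ sites are exactly independent, and the bound still holds. Thus no criterion based on the pair correlation of the defects, or on finitely many higher correlations, can guarantee that disorder is irrelevant.

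## 1. Relevance criteria in brief: predicted and proved

Harris [3] argued that a critical point survives weak uncorrelated disorder when $d\nu>2$. Weinrib and Halperin (WH) [4] considered Gaussian disorder with correlations $g(r)\sim r^{-a}$, $a<d$. They replaced the condition by $a\nu>2$ and predicted $\nu=2/a$ when it fails. Two-loop calculations [5] and simulations [6] report deviations from this value. A perturbative study in two dimensions finds that non-Gaussian cumulants can also shift it [7].

Much less has been proved. For independent disorder, Chayes, Chayes, Fisher and Spencer (CCFS) obtained $\nu\ge2/d$ [8]; see also [9]. In three dimensions this gives $2/3$, below the pure XY value $0.67175(10)$ [10], so it cannot detect a change of that exponent. The value $2/a$ is established for a special correlated percolation model (see [11]). We know of no rigorous bound for spin systems in terms of the fractal dimension of the defects.

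We follow the CCFS plan, which combines a finite-size criterion with a bound on a temperature derivative. Their derivative bound uses independence. Ours rests on a different fact: one large cluster changes a bounded observable by a bounded amount.

## 2. Phase transitions in aerogels: the evidence

The superfluid density exponent of $^4$He rises from $0.67$ in bulk to $0.76$–$0.81$ in aerogels [12], although aerogels look homogeneous beyond a finite length. Moon and Girvin interpreted this as a crossover [13].

Vásquez, Paredes and coworkers [1,2] simulated the XY model in diffusion-limited cluster aggregates (DLCA) and found $1/\nu=1.29(2)$. Inside the aggregate they identified a gelling cluster with $d_f\approx1.7$, screened by smaller islands. They argued that $a=2(d-d_f)$ and applied the WH criterion to this subset. For the Ising model their data suggested a drift towards the exponent of random dilution, and they left that case open.

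This explanation makes two assertions: fractal vacancies change $\nu$, and they do so even when screened. Theorems 1 and 2 prove both for the gels defined next.

## 3. Correlations within fractal distributions of defects: branching gels

Let $d\ge2$. Write $|x|$ for the supremum norm, $\Lambda_r=\{|x|\le r\}$ and $\partial\Lambda_r=\{|x|=r\}$. Let $p_c$ be the site percolation threshold.

### 3.1 The gel

Fix $1<d_f<d$, and put $N=2^{d_f}$ and $Q_j=\{0,\dots,2^j-1\}^d$. Clusters are built recursively, in the spirit of [14].

- A cluster of generation $0$ rooted at $x$ is one *particle* at $x$.
- A cluster of generation $j\ge1$ rooted at $x$ has a Poisson number of *children*, with mean $N$. They are independent clusters of generation $j-1$, rooted at independent uniform points of $x+Q_j$. Each of these roots is joined to $x$ by a *strand*, the lattice path that adjusts the coordinates one after another.

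Such a cluster is connected and lies in $x+Q_{j+1}$. On average it has $(2^j)^{d_f}$ particles, and the mean total length of its strands is at most of that order.

The *gel* $\omega$ is a union of independent Poisson processes of *free* clusters, one process for each generation $j\ge0$. Free roots of generation $j$ have density $\mu_j2^{-d(j+1)}$, so a translate of $Q_{j+1}$ contains $\mu_j$ of them on average. We assume
$$\mu_j=O(j),\qquad \mu:=\liminf_{j\to\infty}\mu_j\in(0,\infty].$$
Setting $\mu_j=0$ for $j<j_0$, with $j_0$ large, makes the gel as dilute as we wish without changing $\mu$.

Counting both free clusters and sub-clusters, generation $j$ has density
$$\rho_j=\sum_{i\ge j}\mu_i2^{-d(i+1)}N^{i-j}\le C(j+1)2^{-dj}.\tag{1}$$
The factor $j+1$ can be dropped if $(\mu_j)$ is bounded.

For orientation, the particle numbers at $x\ne y$ have covariance $\sum_{j\ge1}\rho_jN^{2j}\,\mathbb P(Y_j-Y_j'=x-y)$. Here $Y_j,Y_j'$ are independent copies of the displacement of a particle from its ancestor of generation $j$. The probability vanishes for $2^{j+1}\le|x-y|$, never exceeds $2^{-dj}$, and is of that order for $2^j\ge4|x-y|$. If $\mu_j$ is eventually constant, the covariance is therefore of order $|x-y|^{-2(d-d_f)}$, as in [1]. We do not use this below.

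Let $n_x$ be the number of particles at $x$, plus one if $x$ lies on a strand. Given $\omega$, each site $x$ is independently vacant with probability $q(n_x)$. We require $q(0)<1$ and, for some $\kappa>0$,
$$q(n+1)-q(n)\ \ge\ \kappa\,\frac{1-q(n)}{(1+n)^2}.\tag{2}$$
Examples are the *solid* rule $q(n)=\mathbf 1\{n\ge1\}$ and the *porous* rule $q(n)=c+\eta n/(1+n)$, with $c\ge0$, $\eta>0$ and $c+\eta<1$.

**Lemma 1.** $\mathbb E e^{t n_0}<\infty$ for some $t>0$.

*Proof.* Let $\varphi_j(x)=\mathbb Ee^{tX}-1$, where $X$ counts the particles at $0$ of a generation-$j$ cluster rooted at $x$. Put $b_j=\sum_x\varphi_j(x)$, so $b_0=e^t-1$. The Poisson offspring law gives
$$\varphi_j(x)=\exp\Big(N2^{-dj}\sum_{z\in x+Q_j}\varphi_{j-1}(z)\Big)-1.$$
Since $e^v-1\le ve^v$, we get $b_j\le Nb_{j-1}\exp(N2^{-dj}b_{j-1})$. Choose $t$ with $2b_0\sum_{j\ge1}(N2^{-d})^j\le\log2$. By induction $b_j\le2b_0N^j$. Hence $\log\mathbb Ee^{tn_0}\le t+\sum_j\mu_j2^{-d(j+1)}b_j<\infty$. ∎

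### 3.2 Hiding the gel

Fix $k\ge2$ and $0<c<1-p_c$. Choose $\eta>0$ with
$$\eta\le\min(c,1-c)\,c^{(2k+1)^d},\qquad c+\eta<1-p_c.$$
Mark each site independently with probability $1/2$. Call $x$ a *centre* if it is the only marked site in $x+\Lambda_{2k}$, and let $\chi_x$ indicate this event. The cubes $x+\Lambda_k$ around different centres are disjoint.

Given the gel and the marks, first make each non-centre vacant independently with probability $c$. Then make each centre $x$ vacant independently with probability
$$c+\eta\,\frac{n_x}{1+n_x}\prod_{r=1}^k\Big(1-c^{-|\partial\Lambda_r|}\,\mathbf 1\{x+\partial\Lambda_r\text{ is entirely vacant}\}\Big).\tag{3}$$
The choice of $\eta$ keeps this number in $[0,1]$. We call the result the *hidden gel*. It is stationary and mixing, being a translation-covariant function of independent identically distributed variables attached to the sites.

**Lemma 2.** In the hidden gel, any $k$ sites are independent, and each is vacant with probability $c$.

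*Proof.* Condition on the gel and the marks, and let $v_x$ indicate a vacancy at $x$. It suffices to show that $\prod_{x\in S}(v_x-c)$ has mean zero whenever $1\le|S|\le k$. This is clear if $S$ contains no centre.

Otherwise, average over the states of the centres first. Each centre in $S$ then contributes the second term of (3). Fix one of them, $x$. The other points of $S$ miss at least one of its $k$ shells $x+\partial\Lambda_r$. The factor belonging to that shell has mean zero, and its sites occur in no other factor. ∎

In particular, the structure factor is exactly flat. That $k$-wise independence does not control the existence of an infinite cluster was shown by Benjamini, Gurel-Gurevich and Peled [15]. Our concern is the thermal exponent.

## 4. O(m)-vector models diluted by a gel

### 4.1 Observables and results

Let $m\in\{1,2\}$. Unit spins $\phi_x\in\mathbb R^m$ have Gibbs weight
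$$\exp\Big(\beta\sum_{\langle xy\rangle}\epsilon_x\epsilon_y\,\phi_x\cdot\phi_y\Big),$$
where $\epsilon_x=0$ at vacancies and $\epsilon_x=1$ elsewhere. Write $G_S(x,y)=\langle\phi_x\cdot\phi_y\rangle_S$ for free boundary conditions in $S$, and $G$ for the limit $S\uparrow\mathbb Z^d$. We use three facts, valid for arbitrary nonnegative couplings.

- **(G)** Ginibre [16]. For real positive-definite functions $f_i$ of the spins, and two independent copies of the system, $\langle\prod_i(f_i\pm f_i')\rangle\ge0$ for all choices of signs. In particular, correlations are nonnegative and increase with every coupling.
- **(L)** Lieb and Rivasseau [17]. Let $\partial S$ consist of the sites of $S$ with a neighbour outside $S$. If $x\in S$ and $y\notin S\setminus\partial S$, then $G(x,y)\le\sum_{z\in\partial S}G_S(x,z)G(z,y)$. The same holds inside any finite graph.
- **(S)** $G(x,z)\ge G(x,y)G(y,z)$ (cf. [18]). For $m=1$ this follows from (G). For $m=2$, fix the angle $\vartheta_y=0$. Given all cosines, the signs of the sines form an Ising ferromagnet, so $\langle\sin\vartheta_x\sin\vartheta_z\rangle\ge0$. By (G), $\langle\cos\vartheta_x\cos\vartheta_z\rangle\ge G(x,y)G(y,z)$. Now add the two inequalities.

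As in [8], the correlation length refers to the averaged correlation $\bar G(x)=\mathbb EG(0,x)$. Define
$$\frac1{\xi(\beta)}=\liminf_{|x|\to\infty}\frac{-\log\bar G(x)}{|x|},\qquad \beta_c=\sup\{\beta:\xi(\beta)<\infty\},\qquad \nu=\liminf_{\beta\uparrow\beta_c}\frac{\log\xi(\beta)}{-\log(\beta_c-\beta)}.$$

Comparison with the pure model gives $\beta_c>0$. Also $\beta_c<\infty$ whenever all conditional vacancy probabilities are bounded by a constant below $1-p_c$. Indeed, the occupied sites then dominate supercritical site percolation. There the averaged XY correlation at low temperature decays at most polynomially for $d=2$ and stays bounded away from zero for $d\ge3$ [19, Theorem 1.3]. Ising correlations dominate XY correlations by (G).

Our finite-size observable is
$$U=U_L=\sum_{x\in\Lambda_L}\ \sum_{z\in\partial\Lambda_{2L}}G_{\Lambda_{2L}}(x,z),\qquad L=2^{J+1}.$$
Finally, put
$$\delta(\mu)=\frac1{\log2}\Big(\frac{N^2}{6\mu}+N\sqrt{\frac{\log N}{2\mu}}\Big),\qquad\delta(\infty)=0.$$

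**Theorem 1.** Consider the Ising or XY model diluted by a gel with a rule satisfying (2), and suppose $\beta_c<\infty$. (This is automatic for the porous rule with $c+\eta<1-p_c$.) Then
$$\nu\ge\frac1{d-d_f+\delta(\mu)}.$$
In particular, $\nu\ge1/(d-d_f)$ if $\mu_j\to\infty$.

Suppose also that $(\mu_j)$ is bounded, and let $\sigma>d-d_f+\delta(\mu)$. Then there are $K,p>0$ such that, for all large $J$,
$$\mathbb P(U_L\ge L^{-K})\ge p\qquad\text{whenever }\beta\ge\beta_c-L^{-\sigma}.\tag{4}$$

Statement (4) shows that the effect is present in a fixed fraction of the samples at every large scale.

**Theorem 2.** For the hidden gel, $0<\beta_c<\infty$ and the conclusions of Theorem 1 hold. Consequently, for every $k$, every $0<c<1-p_c$ and every $\nu_0<\infty$, there is a stationary mixing site dilution of concentration $c$ in which any $k$ sites are independent and $\nu\ge\nu_0$, for both $m=1$ and $m=2$.

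### 4.2 Finite size scaling: proof of Theorem 1

Throughout, $L=2^{J+1}$ is large. Constants $C$ depend neither on $L$ nor on $\beta\in[\beta_c/2,\beta_c]$. The symbols $\mathbb P_J,\mathbb E_J$ refer to the *truncated* gel, which keeps only the free clusters of generation at most $J$. These have diameter less than $L$.

#### 4.2.1 A finite-size criterion

We use a fractional moment, a device familiar from localization theory [20]. Put $s=1/\log L$, which turns powers of $L$ into constants, and $p_0=\frac12(5e^2)^{-d}$.

**Lemma 3.** At $\beta=\beta_c$ we have $\mathbb E_JU^s\ge p_0$.

*Proof.* Suppose not. By continuity, $\mathbb E_JU^s<p_0$ at some $\beta>\beta_c$.

Let $T(y)=\max_{x\in\Lambda_L}G(x,y)$ and $S=\{|w|\ge4L\}$. For $|y|>4L$, apply (L) first from $x$ with the set $\Lambda_{2L}$, and then from $y$ with the set $S$. Bounding the middle correlation by $1$ gives
$$T(y)\le|\partial\Lambda_{4L}|\;U\max_{w\in\partial\Lambda_{4L}}G_S(w,y).$$
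Under $\mathbb P_J$ the last two factors are independent, since no cluster meets both $\Lambda_{2L}$ and $S$. Moreover $|\partial\Lambda_{4L}|^s\le e^{2d}$ and $G_S\le G$.

Cover $\partial\Lambda_{4L}$ by the $5^d$ cubes $v+\Lambda_L$ with $v\in\{0,\pm2L,\pm4L\}^d$. By stationarity, $\tau(y)=\mathbb E_JT(y)^s$ satisfies
$$\tau(y)\le(5e^2)^d\,\mathbb E_JU^s\max_{|v|\le4L}\tau(y-v)\le\tfrac12\max_{|v|\le4L}\tau(y-v).$$
Since $\tau\le1$, it decays exponentially. Restoring the larger clusters only lowers correlations, so $\bar G(y)\le\tau(y)$. This contradicts $\beta>\beta_c$. ∎

#### 4.2.2 Temperature versus vacancies

Pei [21] bounds the effect of dilution on XY correlations by that of a change in temperature. We need the opposite comparison, which holds up to a logarithm.

**Lemma 4.** Let $u(b)$ be a two-point function on a finite graph, viewed as a function of one coupling $b\ge0$. For every integer $r\ge1$,
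$$b\,u'(b)\le re^{2b}\big(u(b)-u(0)\big)+2be^{2b}\frac{(2b)^r}{r!}.$$

*Proof.* Let $A$ be the observable and $X$ the product of the two spins on the bond. Let $\langle\cdot\rangle_0$ denote expectation at $b=0$, and put $Z(b)=\langle e^{bX}\rangle_0$. Then $1\le Z(b)\le e^b$, by Jensen's inequality and (G). With two copies of the system,
$$Z(b)^2u'(b)=\tfrac12\big\langle(A-A')(X-X')e^{b(X+X')}\big\rangle_0=\sum_{i\ge0}a_ib^i.$$
By (G), $0\le a_i\le2\cdot2^i/i!$. Therefore
$$u(b)-u(0)\ge e^{-2b}\sum_i\frac{a_ib^{i+1}}{i+1},\qquad b\,u'(b)\le\sum_ia_ib^{i+1}.$$
Split the last sum into $i<r$ and $i\ge r$. ∎

#### 4.2.3 One cluster versus its particles

The next lemma is the central step. The effects of the particles of a cluster do not simply add, because each particle acts in the presence of the others. However, at each scale the siblings of a sub-cluster can be mistaken for free clusters already in the gel. This is a change of measure along one line of descent, as in spine arguments for branching processes [22].

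**Lemma 5.** Let $f$ be a nonincreasing function of $(n_x)_{x\in\Lambda_{2L}}$ with $0\le f\le C_1$. Put $\Delta_0(y)=f(n)-f(n+\mathbf 1_y)$. For every $\delta'>\delta(\mu)$,
$$\sum_{y\in\Lambda_{2L}}\mathbb E_J\Delta_0(y)\le C\,L^{d-d_f+\delta'},$$
where $C$ depends on $f$ only through $C_1$.

*Proof.* Let $\Delta_j(x)\ge0$ be the mean decrease of $f$, given $\omega$, when an independent generation-$j$ cluster rooted at $x$ is added. Since $\Delta_J(x)$ vanishes outside $\Lambda_{3L}$,
$$\sum_x\mathbb E_J\Delta_J(x)\le C_1|\Lambda_{3L}|.\tag{5}$$

*One generation.* Let $1\le j\le J$, and let $h\ge0$ depend only on the free clusters of generation at least $j$. Adding a cluster lowers $f$ at least as much as adding only its children. Let those children arrive at rate $N$ during the time interval $[0,1]$.

At time $t$, the gel together with the arrived children is again a Poisson gel. The only change is that the mean number of free generation-$(j-1)$ roots in $x+Q_j$ has risen from $\mu_{j-1}$ to $\mu_{j-1}+tN$. If $I$ denotes the number of these roots, the new law has density $e^{-tN}(1+tN/\mu_{j-1})^I$ with respect to the old one. Summing the decrements of $f$ over the arrivals gives
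$$\mathbb E_J[h\,\Delta_j(x)]\ \ge\ \frac N{|Q_j|}\sum_{y\in x+Q_j}\mathbb E_J\big[h\,R_{j-1}(I)\,\Delta_{j-1}(y)\big],\tag{6}$$
where
$$R_i(I)=\int_0^1e^{-tN}\Big(1+\frac{tN}{\mu_i}\Big)^I\,dt .$$
If $\mu_{j-1}=0$, keep only the first arrival. Then (6) holds with $R_{j-1}=\int_0^1e^{-tN}dt$. In all cases $R_i\ge e^{-N}$.

*Iteration.* The new weight $hR_{j-1}(I)$ depends only on free clusters of generation at least $j-1$. We may therefore iterate (6) from $j=J$, $h=1$ down to $j=1$. Sum over the starting point and read the line of descent backwards. With (5), this gives
$$N^J\sum_y\mathbb E_J[W_y\Delta_0(y)]\le C_1|\Lambda_{3L}|,\qquad W_y=\prod_{j=1}^JR_{j-1}(I_j).\tag{7}$$
Here $x_0=y$ and $x_j=x_{j-1}-Z_j$, where the $Z_j$ are uniform on $Q_j$ and independent of everything else. The variable $I_j$ counts the free generation-$(j-1)$ roots in $x_j+Q_j$. Given the path, the $I_j$ involve different generations. They are thus independent Poisson variables with means $\mu_{j-1}$.

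*The weight is rarely small.* Choose a finite $\mu'<\mu$ with $\delta(\mu')<\delta'$. All but finitely many $i$ have $\mu_i\ge\mu'$. For these, Jensen's inequality gives $\log R_i(I)\ge-N/2+B_iI$, where
$$B_i=\int_0^1\log\Big(1+\frac{tN}{\mu_i}\Big)dt,\qquad \frac N{2\mu_i}-\frac{N^2}{6\mu_i^2}\le B_i\le\frac N{2\mu_i}.$$
Using $1-e^{-v}\ge v-v^2/2$, we obtain for $\lambda>0$
$$\mathbb E R_i^{-\lambda}\le\exp\Big(\frac{\lambda N}2-\mu_i(1-e^{-\lambda B_i})\Big)\le\exp\Big(\frac{\lambda N^2}{6\mu'}+\frac{\lambda^2N^2}{8\mu'}\Big).$$
Take $\lambda=\sqrt{8\mu'\log N}/N$. The last exponent then equals $\lambda\,\delta(\mu')\log2-\log N$. The finitely many other generations contribute a constant factor. By Markov's inequality,
$$\mathbb P_J\big(W_y<2^{-\delta(\mu')J}\big)\le CN^{-J}.$$
On this event use $\Delta_0\le C_1$, and on its complement use (7). The result is
$$\sum_{y\in\Lambda_{2L}}\mathbb E_J\Delta_0(y)\le C\,2^{\delta(\mu')J}L^dN^{-J}\le CL^{d-d_f+\delta'}.\qquad∎$$

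#### 4.2.4 The thermal exponent

Fix $\sigma>d-d_f+\delta(\mu)$, and choose $\delta'>\delta(\mu)$ with $d-d_f+\delta'<\sigma$. Define $K$ by $e^{-K}=p_0/8$, and put
$$\psi(u)=(u+L^{-K})^s,\qquad\Phi(\beta)=\mathbb E_J\psi(U).$$
The function $\psi$ is increasing and concave, with $\psi'\le L^K$. Since $U\le L^{4d}$, we have $\psi(U)\le C_1:=2e^{4d}$. Lemma 3 gives $\Phi(\beta_c)\ge p_0$.

**Step 1: the derivative.** Let $U^y$ be the value of $U$ after site $y$ is made vacant. By (G), removing a bond lowers $U$ by no more than vacating one of its endpoints.

Apply Lemma 4 to each bond with two occupied ends and to each term of $U$, with $r=\lceil\log L\rceil$. The remainders are smaller than every power of $L$. Concavity gives $\psi'(U)(U-U^y)\le\psi(U)-\psi(U^y)$. Hence, for $\beta\in[\beta_c/2,\beta_c]$,
$$\Phi'(\beta)\le1+C\log L\sum_{y\in\Lambda_{2L}}\mathbb E_J[\psi(U)-\psi(U^y)].\tag{8}$$

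Take $f(n)=\mathbb E[\psi(U)\mid n]$, which is nonincreasing. Let $D_y\ge0$ be the difference between the values of $\psi(U)$ with $y$ occupied and with $y$ vacant. Then
$$\Delta_0(y)=\big(q(n_y+1)-q(n_y)\big)\mathbb E[D_y\mid n],\qquad \mathbb E[\psi(U)-\psi(U^y)\mid n]=\big(1-q(n_y)\big)\mathbb E[D_y\mid n].$$
By (2),
$$\mathbb E[\psi(U)-\psi(U^y)\mid n]\le C(1+n_y)^2\Delta_0(y).\tag{9}$$
Lemma 1 gives $\mathbb P_J(n_y>C\log L)\le L^{-d}$. Combining this with (8), (9) and Lemma 5,
$$\Phi'(\beta)\le C(\log L)^3L^{d-d_f+\delta'}=o(L^\sigma).$$
So $\Phi(\beta)\ge p_0/2$ for all $\beta\ge\beta_c-L^{-\sigma}$. On the event $U<L^{-K}$ we have $\psi(U)\le2e^{-K}=p_0/4$. Therefore, for these $\beta$,
$$\mathbb P_J(U\ge L^{-K})\ge\frac{p_0}{4C_1}.\tag{10}$$

**Step 2: restoring the large clusters.** The number of free clusters of generation above $J$ that meet $\Lambda_{2L}$ is a Poisson variable, independent of the truncated gel. Call its mean $M_J$.

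Such a cluster either has a generation-$J$ sub-cluster rooted in $\Lambda_{3L}$, or meets $\Lambda_{2L}$ with a strand issuing from a root of some generation $j>J$. At most $C2^jL^{d-1}$ translates of such a strand meet $\Lambda_{2L}$. Thus
$$M_J\le CL^d\rho_J+CL^{d-1}\sum_{j>J}2^j\rho_j.$$
By (1), $M_J\le CJ$ in general, and $M_J\le C$ if $(\mu_j)$ is bounded.

With probability $e^{-M_J}$ there is no such cluster, and then the full and truncated gels agree in $\Lambda_{2L}$. Together with (10), this proves (4). In all cases it gives $\mathbb EU\ge L^{-C}$. Hence there are $x\in\Lambda_L$ and $z\in\partial\Lambda_{2L}$ with
$$\mathbb EG_{\Lambda_{2L}}(x,z)\ge L^{-C}.\tag{11}$$

**Step 3: long distances.** Declare $y$ vacant when an independent uniform variable attached to $y$ is below $q(n_y)$. Every correlation is then decreasing in the Poisson process $\omega$ and increasing in the uniform variables. By the Harris–FKG inequality [23], the correlations are positively associated.

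Put $v=z-x$, so $|v|\ge L$. By (S) and (11), $\bar G(\ell v)\ge\bar G(v)^\ell\ge L^{-C\ell}$ for all $\ell\ge1$. Thus
$$\xi(\beta)\ge\frac L{C\log L}\qquad\text{whenever }\beta\ge\beta_c-L^{-\sigma}.$$
For $\beta$ just below $\beta_c$, take the largest admissible $L=2^{J+1}$. This gives $\nu\ge1/\sigma$. Letting $\sigma\downarrow d-d_f+\delta(\mu)$ proves Theorem 1. ∎

### 4.3 The hidden gel: proof of Theorem 2

Define a *reference* dilution by omitting the product in (3). Given the gel and the marks, its sites are independently vacant with probabilities
$$q_x=c+\eta\chi_x\frac{n_x}{1+n_x}\in[c,c+\eta].$$
Couple it to the hidden gel through the same uniform variables. The two configurations differ only at centres enclosed by an entirely vacant shell of radius at most $k$.

The interior of such a shell is disconnected from its exterior. Hence all two-point functions at distance greater than $2k$ agree in the two models. So do $\xi$, $\beta_c$ and, for large $L$, $U$. Since $c+\eta<1-p_c$, we have $0<\beta_c<\infty$.

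It remains to apply Section 4.2 to the reference dilution. The marks enter at three places.

**(i) Independence in Lemma 3.** The variable $\chi_x$ depends only on the marks within distance $2k$ of $x$. The disorders in $\Lambda_{2L}$ and in $\{|w|\ge4L\}$ are therefore still independent under $\mathbb P_J$ once $L>4k$.

**(ii) Inequality (9).** Now $f$ includes the average over the marks, and
$$\Delta_0(y)=\frac{\eta\,\mathbb E[\chi_yD_y\mid n]}{(n_y+1)(n_y+2)}.$$
Reset the marks in $y+\Lambda_{2k}$ so that only $y$ is marked. This pattern has probability $2^{-(4k+1)^d}$, and the reset alters $\chi$ only within $y+\Lambda_{4k}$. All $q_x$ lie in $[c,c+\eta]\subset(0,1)$, so the conditional law of the vacancies changes by a density bounded above and below. Hence $\mathbb E[D_y\mid n]\le C\,\mathbb E[\chi_yD_y\mid n]$, and (9) follows.

**(iii) Step 3.** The Harris–FKG inequality now holds only conditionally on the marks, so we chain separated slabs. Suppose the point $z$ in (11) has $z_1=2L$; the other faces are treated in the same way.

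Apply (L) inside $\Lambda_{2L}$, from $z$, with $S=\{w\in\Lambda_{2L}:w_1\ge L\}$. This yields a site $w$ with $w_1=L$ and $\mathbb EG_S(w,z)\ge L^{-C}$. Put $v=z-w+5k\,e_1$, so $|v|\ge L$. The slabs $S+iv$ are at mutual distance at least $5k$.

Join $z+iv$ to $w+(i+1)v$ by a straight segment. Given the marks, the mean correlation across a segment is at least a constant $\gamma>0$, because each site is occupied with probability at least $1-c-\eta$. By (S), (G) and the conditional Harris–FKG inequality,
$$\mathbb E\big[G(w,w+\ell v)\mid\text{marks}\big]\ge\gamma^\ell\prod_{i=0}^{\ell-1}\mathbb E\big[G_{S+iv}(w+iv,z+iv)\mid\text{marks}\big].$$
The factors depend on disjoint sets of marks, so they are independent. Thus $\bar G(\ell v)\ge(\gamma L^{-C})^\ell$, and Step 3 concludes as before.

For the last assertion of the theorem, take $\mu_j=j$ and $d_f$ close to $d$, and use Lemma 2. ∎

### 4.4 Three dimensions: the O(2) and O(1) models

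Take $d=3$ and the dimension $d_f=1.7$ measured in [1]. Then $\delta(\mu)\approx2.54/\mu+3.60/\sqrt\mu$, and the theorems give the following bounds at arbitrarily small defect concentration.

| $\mu$ | $500$ | $1000$ | $3000$ | $\infty$ |
|---|---|---|---|---|
| $\nu\ge$ | $0.682$ | $0.706$ | $0.731$ | $0.769$ |

**XY model.** Every entry exceeds the accepted pure value $0.67175(10)$ [10]. The limiting bound $1/\nu\le1.3$ is consistent with the simulated $1.29(2)$. The two-loop estimate $\nu\approx0.73$ for Gaussian disorder with $a=2.6$ [5], quoted in [1], cannot describe these gels when $\mu$ is large.

**Ising model.** For $\mu\ge1000$ the bound exceeds both the pure value $0.629971(4)$ [24] and the value $0.6837(53)$ for random dilution [25]. In these gels, a drift to the short-range fixed point like that suggested in [1] cannot be the asymptotic behaviour.

These comparisons use published numerical exponents. By Theorem 2, however, any finite value of the pure exponent is exceeded by some $k$-wise independent dilution.

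## 5. Concluding remarks

We have proved that fractal vacancy clusters force $\nu\ge1/(d-d_f+\delta)$ in the lattice Ising and XY models. With $a=2(d-d_f)$, the case $\delta=0$ is the WH inequality $\nu\ge2/a$. The bound persists when all defect correlations up to any prescribed order are those of independent dilution.

The mere presence of a long-range correlated subset of defects is not enough. Take an independent dilution and an unrelated gel: the vacancies that happen to lie on the gel form such a subset, and nothing changes. What the proof uses is that the gel weakens the spin system, in the quantitative sense of (9).

The results have definite limits.

- The branching gel is not DLCA, and $\delta$ is small only when $\mu$ is large.
- The screening in (3) takes place inside closed pores and needs a very small amplitude $\eta$. Theorem 2 is therefore an existence statement, and does not model silica quantitatively.
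- The point $\beta_c$ is where exponential decay ends. We have not shown that long-range order begins there, and for the solid rule we assume that $\beta_c$ is finite.
- We prove only a lower bound on $\nu$. Whether equality holds for $\mu=\infty$ and $d_f$ large enough remains open.
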